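\documentclass[oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Divergent Trajectories in Rational Rank Two]{A Short Proof of Tamam's Theorem on Divergent Trajectories in Rational Rank Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semisimple group over $\bbq$ whose rational and real ranks equal two, and let $\Gamma$ be an arithmetic subgroup. Tamam proved that if a closed cone in a maximal split torus contains a certain explicit sector, then all of its divergent trajectories in $G/\Gamma$ are degenerate. We give a short proof which needs no covering theorem. It applies one consequence of reduction theory twice: along the boundary of a convex polygon, and along a ray.
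\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the group of real points of a connected semisimple algebraic $\bbq$-group, and let $\Gamma\subset G$ be arithmetic. Trajectories of diagonalizable semigroups which escape to infinity in $G/\Gamma$ were first studied systematically by Dani \cite{Da}, who connected them with singular systems of linear forms. Sometimes the escape has an algebraic cause. A path of unimodular lattices in $\bbr^d$, for instance, escapes if one fixed lattice vector shrinks to zero along it. But it may also escape because infinitely many vectors take turns at being short.

Dani showed that in rational rank one the divergence of a one-parameter trajectory always has an algebraic cause, and that this fails in higher rank. Weiss \cite{We} extended the question to subgroups and cones of a split torus. Maximal tori were treated by Tomanov and Weiss \cite{TW}, and subgroups of dimension $\rank_\bbq G$ by Solan and Tamam \cite{ST}. For cones the answer depends on their position relative to the fundamental weights. Extending results of \cite[\S4]{We}, Tamam \cite{Ta} settled the case $\rank_\bbq G=\rank_\bbr G=2$. The purpose of this note is to give a simpler proof of her main theorem.

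\subsection{The Main Result}

Write $\pi:G\to G/\Gamma$ for the quotient map.

\begin{defn}[\cite{Da,We,Ta}]
Let $A\subset G$ be a closed semigroup and $g\in G$. The trajectory $A\pi(g)$ is \textbf{divergent} if $a\mapsto\pi(ag)$ is a proper map on $A$. It is \textbf{degenerate} if every unbounded sequence in $A$ has a subsequence $(a_k)$ for which there are a $\bbq$-representation $\varrho:G\to\mathrm{GL}(V)$ and a non-zero $v\in V(\bbq)$ such that $\varrho(a_kg)v\to0$ and the stabilizer of the line $\bbr v$ is parabolic.
\end{defn}

From now on $\rank_\bbq G=\rank_\bbr G=2$. Let $T$ be a maximal $\bbq$-split torus, which is then maximal $\bbr$-split as well, and let $\ft$ be its Lie algebra. Let $\Phi\subset\ft^*$ be the root system, $W$ its Weyl group, and $(\cdot,\cdot)$ the inner product given by the Killing form. Choose simple roots $\alpha_1,\alpha_2$, with fundamental weights $\chi_1,\chi_2$, and let $\sigma\in W$ be the reflection in $\alpha_1$. Put
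\[
\fa^+=\{t\in\ft:\chi_1(t)\ge0,\ (\sigma\chi_1)(t)\ge0\}.
\]

\begin{thm}[{Tamam \cite[Theorem 1.6]{Ta}}]\label{thm:main}
Let $\fa\subset\ft$ be a closed convex cone containing $\fa^+$, and let $A=\exp(\fa)$. Then every divergent trajectory of $A$ in $G/\Gamma$ is degenerate.
\end{thm}

\begin{rem}
In \cite{Ta} a closed cone is a semigroup $A$ cut out of a connected subgroup of $T$ by finitely many inequalities on characters. If $A\supset\exp(\fa^+)$, then $\log A$ is closed, convex, stable under addition, and contains $0$. So it is a closed convex cone with vertex $0$, and Theorem \ref{thm:main} is the full statement of \cite{Ta}. Her complementary existence result, \cite[Theorem 1.7]{Ta}, is deduced there directly from a theorem of Weiss and is not discussed here.
\end{rem}

\subsection{Structure}

The proof in \cite{Ta} has three parts. The first bounds a translate of a highest weight vector by its extremal components, through computations with $\mathfrak{sl}_2$-triples. The second uses Lebesgue's covering theorem to find an unbounded region with a single cause of divergence; compare the covering argument of Chatterjee and Morris \cite{CM}. The third treats the rest of the cone by another covering argument, on domains built with the Riemann mapping theorem.

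Solan and Tamam \cite[\S2]{ST} later obtained the first part from the compactness of the flag variety. We use their idea in \S\ref{sec:prelim} to reprove an observation from \cite{Ta} about the two edges of $\fa^+$.

What is new is the replacement of the second and third parts. In \S\ref{sec:compact} we show that along a connected set on which one rational vector has \emph{constant} length, a single other vector accounts for the divergence. This is Dani's rank one argument \cite[Theorem 6.1]{Da}, carried out in a Levi subgroup. In \S\ref{sec:proof} we apply it along the boundary of a convex polygon, to find one direction in which some vector stays bounded. We then apply it along a ray, to see that such directions form an open and closed set. Besides the structure theory of $G$, we quote only Borel's reduction theory.

\section{Preliminary Results}\label{sec:prelim}

\subsection{The Fundamental Representations}

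Neither divergence nor degeneracy changes when $\Gamma$ is replaced by a commensurable group. So we may assume that $\Gamma\subset G(\bbq)$ and that $\Gamma$ preserves a lattice $\fg_\bbz\subset\fg(\bbq)$, where $\fg$ is the Lie algebra of $G$. As in \cite{Ta}, we also replace the simple roots by their negatives, so that
\[
\fa^+=\{t\in\ft:\chi_1(t)\le0,\ (\sigma\chi_1)(t)\le0\}.
\]

For $i=1,2$ let $\fu_i$ be the sum of the root spaces of the positive roots that involve $\alpha_i$. Its normalizer is a maximal $\bbq$-parabolic subgroup $P_i=L_iU_i$. Here $U_i=\exp\fu_i$, and the Levi subgroup $L_i\supset T$ has the single simple root $\alpha_{3-i}$. The group $G$ acts on $V_i=\bigwedge^{\dim\fu_i}\fg$, and $\Gamma$ preserves the lattice $V_i(\bbz)=\bigwedge^{\dim\fu_i}\fg_\bbz$. Let $v_i$ be a primitive vector of this lattice on the line $\bigwedge^{\dim\fu_i}\fu_i$. The stabilizer of this line is $P_i$.

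The weight of $v_i$ is the sum of the roots in $\fu_i$, counted with multiplicity. It is a non-negative combination of $\alpha_1,\alpha_2$ in which $\alpha_i$ occurs, and it is fixed by the reflection in $\alpha_{3-i}$. Hence it is a positive multiple of $\chi_i$. We rescale $\chi_i$ to equal this weight, which does not affect $\fa^+$. Since the Lie algebra of $P_i$ preserves $\bbr v_i$, the Poincar\'e--Birkhoff--Witt theorem gives the following, for $L\in\{G,L_1,L_2\}$.
\begin{equation}\label{eq:pbw}
\parbox{0.85\textwidth}{The span of $Lv_i$ is spanned by $v_i$ and by vectors of weights $\chi_i-\beta$, where $\beta$ is a non-empty sum of roots occurring in $\fu_i\cap\operatorname{Lie}(L)$.}
\end{equation}

For $y\in V_i$ let $y_\lambda$ be its component of weight $\lambda\in\ft^*$, and let $\supp y=\{\lambda:y_\lambda\ne0\}$. Fix a norm on each weight space and put $\norm{y}=\max_\lambda\norm{y_\lambda}$. Then
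\begin{equation}\label{eq:norm}
\norm{\exp(t)y}=\max_{\lambda\in\supp y}e^{\lambda(t)}\norm{y_\lambda}\qquad(t\in\ft,\ y\neq0).
\end{equation}

Let $\Lambda_i$ be the set of primitive vectors of $V_i(\bbz)$ on the lines $\bbr qv_i$, $q\in G(\bbq)$, and let $\Lambda=\Lambda_1\sqcup\Lambda_2$. We say that the elements of $\Lambda_i$ have \textbf{type} $i$. Each $v\in\Lambda$ spans a line with parabolic stabilizer.

\subsection{The Edges of the Cone}

Suppose that $\Phi$ is irreducible, so that $(\alpha_1,\alpha_2)<0$. The weight $\chi_1+\sigma\chi_1$ is orthogonal to $\alpha_1$. It equals $2\chi_1-k\alpha_1$ with $k>0$, so it pairs positively with $\alpha_2$. It is therefore a positive multiple of $\chi_2$. In particular $\chi_1$ and $\sigma\chi_1$ are linearly independent, and $\fa^+$ is a sector bounded by two rays $\ell_1\subset\ker\chi_1$ and $\ell_2\subset\ker\sigma\chi_1$.

The next lemma is a form of \cite[Lemma 2.7 and Theorem 4.9]{Ta}.

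\begin{lem}\label{lem:edges}
Assume that $\Phi$ is irreducible, and let $g\in G$. There is $\epsilon>0$ such that for every $v\in\Lambda_1$ the inequality $\norm{\exp(t)gv}>\epsilon$ holds for all $t\in\ell_1$ or for all $t\in\ell_2$.
\end{lem}

\begin{proof}
First, every $\lambda\in W\chi_1$ is non-negative on $\ell_1$ or on $\ell_2$. Indeed, write $\lambda=a\chi_1+b\sigma\chi_1$. The claim is clear unless $a,b>0$. In that case we may assume $a\ge b$, after applying $\sigma$ if necessary. Then $\lambda=(a-b)\chi_1+b(\chi_1+\sigma\chi_1)$ is dominant and different from $\chi_1$. This is impossible, as a $W$-orbit contains only one dominant element.

By the Bruhat decomposition over $\bbr$ \cite[21.15]{Bo2}, each $x\in G$ lies in $n\bar wP_1$ for some $\bar w\in N_G(T)$, representing $w\in W$, and some $n$ in the unipotent group of the positive roots. The vector $\bar wv_1$ has weight $w\chi_1$, and $n$ only adds components of higher weight to it. So $(xv_1)_{w\chi_1}\ne0$. Thus the continuous function
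\[
x\longmapsto\max_{\lambda\in W\chi_1}\norm{(xv_1)_\lambda}\big/\norm{xv_1}
\]
on the compact space $G/P_1$ is positive, and hence bounded away from zero. The vectors $gv$, $v\in\Lambda_1$, are multiples of vectors $xv_1$, and they are non-zero points of a fixed lattice. So there is $\epsilon>0$ such that each $v\in\Lambda_1$ has $\norm{(gv)_\lambda}>\epsilon$ for some $\lambda\in W\chi_1$. Now use \eqref{eq:norm} on an edge where $\lambda\ge0$.
\end{proof}

\section{Compactness Criterion}\label{sec:compact}

We use reduction theory in the following form.

\begin{thm}[{Borel \cite[\S12, Theorem 13.1, Proposition 15.6]{Bo1}}]\label{thm:borel}
For $L\in\{G,L_1,L_2\}$ there are a compact set $\Omega\subset L$ and a finite set $C\subset L(\bbq)$ such that every element of $L$ can be written as
\[
b\exp(h)c\gamma,\qquad b\in\Omega,\quad h\in\ft,\quad c\in C,\quad\gamma\in\Gamma\cap L,
\]
with $\alpha(h)\le0$ for each simple root $\alpha$ of $L$. Moreover, the sets $\Gamma\backslash G(\bbq)/P_i(\bbq)$ are finite.
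\end{thm}

Part (a) below is a standard compactness criterion. Part (b) is our main tool.

\begin{prop}\label{prop:level}
For every $\delta>0$ there is a compact set $K\subset G/\Gamma$ with the following properties.
\begin{enumerate}
\item[(a)] If $\pi(x)\notin K$, then $\norm{xv}<\delta$ for some $v\in\Lambda$.
\item[(b)] Let $v\in\Lambda$, and let $X\subset G\setminus\pi^{-1}(K)$ be a connected set such that $\norm{xv}=\delta$ for all $x\in X$. Then there is $v'\in\Lambda$, of the other type, such that $\norm{xv'}<\delta$ for all $x\in X$, and $xv'\to0$ as $\pi(x)\to\infty$ with $x\in X$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Write $x=b\exp(h)c\gamma$ as in Theorem \ref{thm:borel}, with $L=G$. If $\pi(x)\to\infty$ then $h\to\infty$. Since $\chi_1+\chi_2$ is a combination of $\alpha_1,\alpha_2$ with positive coefficients, $\min_i\chi_i(h)\to-\infty$. A primitive vector $v\in\Lambda_i$ on the line $\bbr\gamma^{-1}c^{-1}v_i$ satisfies $\norm{xv}\ll e^{\chi_i(h)}$, because $c\gamma v$ is one of finitely many multiples of $v_i$. This proves (a).

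(b) The statement is unchanged when $(X,v)$ is replaced by $(X\gamma^{-1},\gamma v)$ with $\gamma\in\Gamma$, and $\Lambda$ consists of finitely many $\Gamma$-orbits. So it is enough to find $K$ for a single $v$. The argument will work for any norms and is symmetric in the two indices. After conjugating $T,P_1,P_2$ by an element of $G(\bbq)$, which does not change $\Lambda$, we may therefore assume $v=v_1$.

Let $\norm{xv_1}=\delta$. The spaces $G/P_1$ and $U_1/(\Gamma\cap U_1)$ are compact, and $L_1$ normalizes $U_1$. So Theorem \ref{thm:borel} for $L_1$ gives
\[
x=b\exp(h)cu\gamma,\qquad\alpha_2(h)\le0,\quad c\in C\subset L_1(\bbq),\quad\gamma\in\Gamma\cap P_1,
\]
where $b\in G$ and $u\in U_1$ lie in fixed compact sets. As $u\gamma v_1=\pm v_1$, we have $\delta=\norm{xv_1}\asymp e^{\chi_1(h)}$, so $\chi_1(h)$ is bounded. Define $\eta\in\ft$ by $\chi_1(\eta)=0$ and $\alpha_2(\eta)=-1$. Then $h=s\eta+O(1)$ with $s\ge0$. Absorbing the error in $b$, we get
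\[
x=b\exp(s\eta)cu\gamma,
\]
and $s\to\infty$ as $\pi(x)\to\infty$. Since $(\chi_1,\alpha_2)=0$ and $(\chi_2,\alpha_2)>0$, the number $m=-\chi_2(\eta)$ is positive.

Let $V'\subset V_2$ be the span of $P_1v_2$. The unipotent group $U_1\subset P_2$ fixes $v_2$ and is normal in $P_1$, so it acts trivially on $V'$. Hence $V'$ is the span of $L_1v_2$, and
\[
xy=b\exp(s\eta)c\gamma y\qquad(y\in V').
\]
Let $v'(x)\in\Lambda_2\cap V'$ be a primitive vector on the line $\bbr\gamma^{-1}c^{-1}v_2$. As in (a),
\begin{equation}\label{eq:short}
\norm{xv'(x)}\ll e^{-ms}.
\end{equation}
Let $y\ne\pm v'(x)$ be any other primitive integral vector in $V'$. Then $c\gamma y\in V'\setminus\bbr v_2$. By \eqref{eq:pbw}, this vector has a non-zero component of weight $\chi_2-n\alpha_2$ for some $n\ge1$. The norm of that component is bounded away from zero, because the weight spaces are rational and $c\gamma y$ lies in one of the finitely many rational lattices $cV_2(\bbz)$. Therefore
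\begin{equation}\label{eq:long}
\norm{xy}\gg e^{(1-m)s}.
\end{equation}

The constants in \eqref{eq:short} and \eqref{eq:long} do not depend on $x$ or $y$. So if $\pi(x)$ lies outside a large compact set $K$, then $\norm{xv'(x)}<\delta$, and $\pm v'(x)$ are the only minimizers of $\norm{xy}$ among primitive integral $y\in V'$. Near a given $x$, only finitely many integral vectors can have length less than $\delta$. By continuity, the pair $\pm v'(x)$ is thus locally constant on $X$, and hence constant. Its members have the required properties, by \eqref{eq:short}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $A\pi(g)$ be divergent. Consider the directions in which some vector stays bounded, and those in which some vector is contracted:
\begin{align*}
\mathcal B&=\bigcup_{v\in\Lambda}\{\tau\in\fa\setminus\{0\}:\lambda(\tau)\le0\text{ for all }\lambda\in\supp gv\},\\
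\mathcal D&=\bigcup_{v\in\Lambda}\{\tau\in\fa\setminus\{0\}:\lambda(\tau)<0\text{ for all }\lambda\in\supp gv\}.
\end{align*}
There are only finitely many possible supports. Hence $\mathcal B$ is closed and $\mathcal D$ is open in $\fa\setminus\{0\}$.

\subsection*{Step 1: $\mathcal B$ is not empty}

If $\Phi$ is reducible, then $\chi_1$ and all the roots in $\fu_1$ are multiples of $\alpha_1$, and $\fa^+$ is the line $\ker\alpha_1$. By \eqref{eq:pbw}, all weights in $\supp gv_1$ vanish on this line. So $\fa^+\setminus\{0\}\subset\mathcal B$.

Now let $\Phi$ be irreducible, and suppose that $\mathcal B=\emptyset$. Take $\epsilon$ from Lemma \ref{lem:edges}, and take $K$ from Proposition \ref{prop:level} with $\delta=\epsilon$. By divergence we can choose non-zero $\tau_1\in\ell_1$ and $\tau_2\in\ell_2$ so far out that $\pi(\exp(t)g)\notin K$ for all $t$ in the truncated sector
\[
R=\{a\tau_1+b\tau_2:a,b\ge0,\ a+b\ge1\}.
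\]
The boundary of $R$ consists of the segment $I=[\tau_1,\tau_2]$ and parts of $\ell_1$ and $\ell_2$. For $v\in\Lambda$ put
\[
O_v=\{t\in\ft:\norm{\exp(t)gv}<\epsilon\}.
\]
By \eqref{eq:norm}, $O_v$ is an intersection of finitely many open half-planes, or is empty. The closed convex set $\overline{O_v}\cap R$ is bounded. Otherwise it would contain a ray, and by \eqref{eq:norm} the direction of that ray would lie in $\mathcal B$.

Since $I$ is compact, only finitely many of the sets $O_v$ meet $I$. By Proposition \ref{prop:level}(a), one of them contains $\tau_1$. \emph{Among the $v$ for which $O_v$ meets $I$, choose one for which $\overline{O_v}$ reaches farthest along $\ell_1$.} Let $p$ be the farthest point of $\overline{O_v}\cap\ell_1$. It lies strictly beyond $\tau_1$.

The set $E=\overline{O_v}\cap R$ is a compact convex polygon with non-empty interior, and one of its sides lies in $I$. So $\partial E\setminus\ell_1$ is an open arc which has $p$ as an end and which meets $I$. Follow this arc from $p$ until it first meets $I\cup\ell_2$, and let $Y$ be the resulting closed path. Apart from its two ends, $Y$ lies in the interior of $R$, and hence in $\partial O_v$. By continuity,
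\[
\norm{\exp(t)gv}=\epsilon\qquad\text{for all }t\in Y.
\]
Proposition \ref{prop:level}(b), applied to $X=\exp(Y)g$, gives $v'\in\Lambda$ of the other type with $Y\subset O_{v'}$.

If $Y$ ends on $I$, then $O_{v'}$ meets $I$. It is also a neighborhood of $p$, so it reaches farther along $\ell_1$, contrary to the choice of $v$. If $Y$ ends on $\ell_2$, then both $\norm{\exp(t)gv}$ and $\norm{\exp(t)gv'}$ are at most $\epsilon$ at a point of $\ell_1$ and at a point of $\ell_2$. One of $v,v'$ has type $1$, contrary to Lemma \ref{lem:edges}. Hence $\mathcal B\ne\emptyset$.

\subsection*{Step 2: $\mathcal B=\mathcal D$}

Clearly $\mathcal D\subset\mathcal B$. Let $\tau\in\mathcal B$, and choose $v\in\Lambda$ such that all weights in $\supp gv$ are non-positive at $\tau$. If they are all negative, then $\tau\in\mathcal D$. If not, then by \eqref{eq:norm} the length $\norm{\exp(s\tau)gv}$ equals a constant $\delta>0$ for all large $s$. Since $\pi(\exp(s\tau)g)\to\infty$, Proposition \ref{prop:level}(b) applies to $X=\{\exp(s\tau)g:s\ge s_0\}$ when $s_0$ is large. It gives $v'\in\Lambda$ with $\exp(s\tau)gv'\to0$. By \eqref{eq:norm}, again $\tau\in\mathcal D$.

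\subsection*{Step 3: Conclusion}

If $\fa$ is two-dimensional, then $\fa\setminus\{0\}$ is connected, and $\mathcal D=\mathcal B$ is a non-empty open and closed subset of it. Otherwise $\Phi$ is reducible and $\fa=\fa^+$, and Step 1 showed that $\mathcal B$ contains $\fa\setminus\{0\}$. In both cases $\mathcal D=\fa\setminus\{0\}$.

Let $(t_k)$ be an unbounded sequence in $\fa$, and fix a norm on $\ft$. Pass to a subsequence such that $\norm{t_k}\to\infty$ and $t_k/\norm{t_k}\to\tau$. Then $\tau\in\mathcal D$, so there is $v\in\Lambda$ with $\lambda(t_k)\to-\infty$ for every $\lambda\in\supp gv$. By \eqref{eq:norm}, $\exp(t_k)gv\to0$. The vector $v$ is rational and the stabilizer of its line is parabolic, so the trajectory is degenerate. \qed

\end{document}
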